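\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{rem}[prop]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\A}{\mathcal{A}^{\Delta}_2}
\newcommand{\I}{\mathcal{I}^{\Delta}_2}
\newcommand{\Zrat}{Z^{\rm rat}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\arc}{\!\frown\!}
\newcommand{\qE}{\mathsf{E}}
\newcommand{\qF}{\mathsf{F}}
\newcommand{\qK}{\mathsf{K}}
\newcommand{\m}{\mathfrak{m}}

\begin{document}
\title{A short proof of the clasper surgery formula for the 2-loop part of the Kontsevich integral}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of March\'e's formula for the change of the 2-loop part of the rational Kontsevich integral under surgery on one null clasper. The original statement omits a term, which we supply. We show that the change has a universal form, and read its coefficients from the Casson invariant of surgeries on genus one knots. As an application, the 2-loop part of a knot in an integer homology sphere is half-integral. This contains March\'e's integrality results and proves his version of a conjecture of Rozansky.
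\end{abstract}

\section{Introduction}

The Kontsevich integral of a knot can be sorted by the number of loops of its diagrams. One loop gives the Alexander polynomial $\Delta$. Two loops give an invariant $z_2(M,K)$ of a null-homologous knot $K$ in a rational homology sphere $M$ \cite{Kr,GK,Mo}. It lies in a space $\A$ of graphs colored by fractions with denominator $\Delta$. The graphs with integer numerators generate a subgroup $\I$.

In \cite{Ma}, March\'e studied surgery on a Y-clasper $\Gamma$ whose leaves are null-homologous in $M\setminus K$. According to his formula, $z_2$ changes by half the contraction of two copies of $\Gamma$, plus an equivariant Milnor number $\mu(\Gamma)$. We prove, in the same generality,
\[
z_2((M,K)^\Gamma)-z_2(M,K)=\tfrac12\la Y\sqcup Y\ra+\mu(\Gamma)-\tfrac{\eta}{2}\la H_1+H_2+H_3\ra .
\]
The first two terms are March\'e's. The third is quadratic in the linking matrix of the leaves, and $\eta$ is a sign fixed by the surgery convention. \emph{The formula as printed in \cite{Ma}, without this term, is false}, so it cannot be proved verbatim. Remark \ref{counter} gives a counterexample, which agrees with Meilhan's formula for the Casson invariant \cite{Me}.

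The argument of \cite{Ma} rests on a computer calculation with the associator, followed by an enumeration of the diagrams in a six-component Gaussian integral. We need neither. The surgery acts by pairing with one series $\Omega$, which has no colors and does not depend on $(M,K,\Gamma)$. Its relevant coefficients can therefore be found from examples in $S^3$, and a $2\times2$ Seifert matrix gives all of them. The existence of $\Omega$ is an instance of the functoriality due to Cheptea, Habiro and Massuyeau \cite{CHM} and, with colors, to Moussard \cite{Mo}. We prove the case we need directly. In \cite{CHM} the low-degree value of a Y-clasper is found by computing Kontsevich integrals.

For integer homology spheres, March\'e also showed that $z_2\in\frac1{12}\I$ and that $z_2$ modulo $\frac12\I$ depends only on the $S$-equivalence class. Adapting a conjecture of Rozansky \cite{R2}, he conjectured that $z_2\in\frac12\I$. We prove this conjecture, which implies both results. The surgery formula reduces it to knots in $S^3$. There, instead of following denominators through a Gaussian integral, we read $z_2$ from an $R$-matrix state sum which has none.

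This last step combines known ideas. Rozansky recovered $z_2$ from the $\mathfrak{sl}_3$ invariant in \cite{R2}, and studied the $\mathfrak{sl}_2$ expansion by means of the $R$-matrix in \cite{R1}. Integral expansions in higher rank follow from the work of Habiro and L\^e \cite{HL} and of Beliakova and Gorsky \cite{BG}. Fang and Zhou \cite{FZ} deduce from them that the $\mathfrak{sl}_n$ loop expansion has integer numerators. Thus Lemma \ref{series} is not new, but we give it a short direct proof. We have not found the consequence for $z_2$ in the literature.

\section{Background on the 2-loop part}

Diagrams are uni-trivalent graphs with oriented trivalent vertices and with edges colored by rational functions of $t$. They are taken modulo linearity, antisymmetry, IHX, reversal of an edge ($t\mapsto t^{-1}$) and sliding of $t$ through a vertex. An edge colored by $1$ is called uncolored. We grade diagrams by the number of trivalent vertices, and write $D_k$ for the part of degree $k$ of a series $D$. A connected diagram of degree $0$ is a strut. In degree $1$ it is a tripod or a tadpole. By antisymmetry, an uncolored tadpole vanishes, and so does a tripod with two identical legs.

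The space $\A$ is spanned by the closed diagrams of degree $2$ with colors in $\frac1\Delta\Q[t^{\pm1}]$. The subgroup $\I$ is generated by those with colors in $\frac1\Delta\Z[t^{\pm1}]$. Let $\theta(f_1,f_2,f_3)$ be the planar theta graph with its three edges oriented in the same direction, and put $\theta=\theta(1,1,1)$. The only other closed graph of degree $2$ is the dumbbell. Sliding replaces the color of its bar by its value at $1$, and IHX then turns it into theta graphs. So theta graphs span $\A$.

We recall the construction of \cite{Kr,GK}; see \cite{Mo} for rational homology spheres. Present $(M,K)$ by surgery on a link $L$ with null-homotopic components in the solid torus. Its equivariant linking matrix $B$ has entries in $\Z[t^{\pm1}]$ and determinant proportional to $\Delta$. If $M$ is an integer homology sphere, we normalize $\Delta(1)=1$, and $\det B=\pm\Delta$.

Let $Z$ be the Kontsevich integral of parenthesized framed tangles in the solid torus. It is a product of local factors, and each passage through a fixed meridian disc adds a color $t^{\pm1}$. Let $\sigma$ be the inverse Poincar\'e--Birkhoff--Witt map, applied after opening each closed component. The series $\sigma Z$ is group-like, and the struts of its logarithm are half the equivariant linking matrix. A hat means that each surgery component carries an extra factor $\nu$, the integral of the unknot. The Gaussian integral $\int dL$ deletes the struts with both ends on $L$, then joins the remaining $L$-legs in pairs, in all ways, using $-B^{-1}$. One sets
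\[
\Zrat(M,K)=c_L\int\sigma Z(\hat L)\,dL,\qquad c_L=c_+^{b_+}c_-^{b_-},\qquad z_2=(\Zrat)_2 .
\]
Here $(b_+,b_-)$ is the signature of $B(1)$, and $c_\pm=1+\cdots$ are fixed series of closed uncolored diagrams. We use three standard facts.
\begin{itemize}
\item[(Z1)] The result does not depend on $L$ or on where its components are opened. The integral may be computed in stages, starting with any sublink whose linking matrix is invertible \cite{BGRT,GK}.
\item[(Z2)] If $M$ is an integer homology sphere, then $z_2(M,K)|_{t=1}=\frac12\lambda(M)\theta$, where $\lambda$ is the Casson invariant \cite{LMMO,GK}.
\item[(Z3)] For a zero-framed knot in $S^3$, every diagram in the logarithm of the usual integral $\sigma Z(K)$ has a loop. The part with two loops is obtained from $z_2$ by replacing $t$ with the exponential of a leg \cite{Kr,GK}.
\end{itemize}

The group $G=S_3\times\{\pm1\}$ of automorphisms of $\theta$ acts on $\Z^3/(1,1,1)$. Letting $m$ run over representatives of the orbits, write
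\[
z_2=\sum_m c_m\,\theta\Big(\frac{t^{m_1}}\Delta,\frac{t^{m_2}}\Delta,\frac{t^{m_3}}\Delta\Big),
\qquad
\Theta=\sum_m c_m\sum_{g\in G}t_1^{(gm)_1}t_2^{(gm)_2}t_3^{(gm)_3},
\]
where $t_1t_2t_3=1$. The Laurent polynomial $\Theta$ is the 2-loop polynomial.

\begin{lem}\label{criterion}
If $M$ is an integer homology sphere and $\Theta$ has integer coefficients, then $z_2\in\frac12\I$.
\end{lem}
\begin{proof}
The group $G$ acts as the dihedral group of the hexagonal lattice. The stabilizer of $m\neq0$ therefore has order $1$ or $2$, and $c_m\in\frac12\Z$. By (Z2) the sum of all the $c_m$ is $\frac12\lambda(M)$, so $c_0\in\frac12\Z$ too.
\end{proof}

\section{The surgery formula}

\subsection{Notation}

Throughout, $\{i,j,k\}=\{1,2,3\}$ when the three letters occur together. The surgery link of a Y-clasper \cite{GGP,Ha} consists of its framed leaves $F_1,F_2,F_3$ and of zero-framed Borromean rings $A_1,A_2,A_3$, where $A_i$ is a meridian of $F_i$. We orient the leaves compatibly with the threefold symmetry of the standard picture, and we orient $A_i$ so that $\mathrm{lk}(A_i,F_i)=-1$. Two signs are read from this picture.

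First, the degree $1$ part of $\sigma Z(A_1\cup A_2\cup A_3)$ is a tripod with one leg on each ring. Its coefficient is the triple linking number $\pm1$ \cite{HM}. We orient the tripod so that the coefficient is $1$, and call it $Y$.

Second, $A_i$ bounds the usual genus one surface whose two bands are zero-framed meridians of $A_j$ and $A_k$. We choose these three surfaces symmetrically, and orient the cores of the bands like the leaves. As $A_i$ is unknotted, the Seifert matrix has zero diagonal and off-diagonal entries $0$ and $\eta$, with $\eta=\pm1$. The mirror convention for the surgery changes the sign of $\eta$.

Finally, let $H(ab|cd)$ be the four-legged tree whose two vertices have cyclic orders $(a,b,e)$ and $(c,d,e)$, where $e$ is the middle edge. We put $H_i=H(ij|ik)$.

\subsection{The equivariant Milnor number}

Let $\Gamma$ be a clasper with leaves null-homologous in $M\setminus K$, drawn in the complement of $L$. Shrink its vertex and edges into a small box, in standard position. Outside the box the leaves form three arcs $\gamma=\gamma_1\cup\gamma_2\cup\gamma_3$. We bracket together the two ends of each arc. Labelling the legs on $\gamma_i$ by $x_i$, put
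\[
X=c_L\int\sigma Z(\hat L\cup\gamma)\,dL=e^{W/2}\sqcup(1+X'),
\]
where $X'$ has no struts. Here $W$ is the equivariant linking matrix of the leaves in $M\setminus K$, viewed as a sum of struts. The legless part of $X$ is $\Zrat(M,K)$.

Let $D$ be a series with legs labelled $\xi_1,\xi_2,\xi_3$. We write $\la D,X\ra$ for the sum of all ways of gluing the $\xi_i$-legs of $D$ bijectively to the $x_i$-legs of $X$. In particular, the \emph{contraction} $\la D\ra=\la D,e^{W/2}\ra$ joins the legs of $D$ in pairs, in all ways, using $W$. We regard the legs of $Y$ and $H_i$ as $\xi$-legs and define
\[
\mu(\Gamma)=\la Y,\ e^{W/2}\sqcup X'_1\ra\in\A .
\]
Thus we take the terms of $X$ with one trivalent vertex and one leg on each leaf, and join their three legs.

This is the number $\mu$ of \cite{Ma}, with its sign fixed by our choice of $Y$. That paper starts from the integral of the graph $\Gamma$, which differs from $X$ only by normalizing factors of the form $1+(\text{degree}\geq2)$. Likewise, $\la Y\sqcup Y\ra$ is its contraction of $\Gamma$ with a parallel copy, up to the sign convention for the linking form.

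\subsection{The formula}

\begin{prop}\label{formula}
Let $K$ be a null-homologous knot in a rational homology sphere $M$. Let $\Gamma$ be a Y-clasper whose leaves are null-homologous in $M\setminus K$. Then
\[
z_2((M,K)^\Gamma)-z_2(M,K)=\tfrac12\la Y\sqcup Y\ra+\mu(\Gamma)-\tfrac{\eta}{2}\la H_1+H_2+H_3\ra .
\]
\end{prop}

The proof uses one general lemma and one family of examples.

\begin{lem}\label{universal}
There is a series $\Omega=1+Y+\Omega_2+\cdots$ of uncolored diagrams without struts, independent of $(M,K,\Gamma)$, such that $\Zrat((M,K)^\Gamma)=\la\Omega,X\ra$.
\end{lem}
\begin{proof}
The part of the surgery link inside the box is a fixed tangle $P$. It consists of the rings and of three short arcs closing the $\gamma_i$. Put $p=\sigma Z(\hat P)$, with legs $a_i$ on $A_i$ and $x_i$ on the arcs. Let $*$ be the product along the leaves, transported by $\sigma$. It attaches uncolored Campbell--Hausdorff trees to the $x$-legs of the two factors \cite{BGRT}, so it commutes with operations on other legs. Integrating over $L$ first, we get from (Z1)
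\[
\Zrat((M,K)^\Gamma)=c\int X*p\ dx\,da,\qquad c=(c_+c_-)^3 .
\]

Write $a\arc x$ for the sum of the three struts joining $a_i$ to $x_i$. The strut part of $X*p$ is $\exp(W/2-a\arc x)$, and
\[
-\begin{pmatrix}W&-1\\-1&0\end{pmatrix}^{-1}=\begin{pmatrix}0&1\\1&W\end{pmatrix}.
\]
So the integral joins $a_i$ to $x_i$ directly, joins $a_i$ to $a_j$ through $W_{ij}$, and never joins two $x$-legs. Joining two $a$-legs through $W$ is the same as gluing them to the ends of a strut of $e^{W/2}$. Hence the integral equals $I(X*p)$, where $I(D)$ is the sum of all ways of gluing the $a_i$-legs bijectively to the $x_i$-legs in $e^{a\frown x}\sqcup D$. The operation $I$ does not depend on $W$.

Since $X=\la e^{\xi\frown x},X\ra$, we have $X*p=\la E,X\ra$ with $E=e^{\xi\frown x}*p$. The pairing and $I$ act on different legs, so they commute. We may therefore take $\Omega=c\,I(E)$. The only struts of $e^{a\frown x}\sqcup E$ join $\xi$ to $x$, and each must be glued to an $a$-leg issuing from a trivalent vertex. Thus all sums are finite in each degree, $\Omega$ has no struts, and $\Omega_0=1$.

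In degree $1$, a tripod with an $x$-leg would have to close up into an uncolored tadpole, which vanishes. The tripods with no $x$-leg are those of $E|_{x=0}=\sigma Z(\hat A_1\cup\hat A_2\cup\hat A_3)$. Hence $\Omega_1=Y$.
\end{proof}

\begin{lem}\label{test}
Let $K$ be the unknot in $S^3$, and let $\Gamma$ lie in a ball disjoint from $K$. Suppose that $F_i$ is a small unknot with framing $f=\pm1$, split from the rest of $\Gamma$. Then $\mu(\Gamma)=0$ and
\[
\lambda((S^3)^\Gamma)=-f\big(W_{jj}W_{kk}-W_{jk}(W_{jk}+\eta)\big).
\]
\end{lem}
\begin{proof}
The arc $\gamma_i$ is a small twisted cap, so no connected diagram of $X$ joins $x_i$ to another label. A nonzero uncolored diagram of degree $1$ needs all three labels. Hence $X'_1=0$.

Blow down $F_i$, which gives $A_i$ the framing $-f$. Slide the two bands of the surface bounded by $A_i$ over $F_j$ and $F_k$, so that they no longer pass through $A_j$ and $A_k$. The pairs $(A_j,F_j)$ and $(A_k,F_k)$ now cancel. What remains is $(-f)$-surgery on a genus one knot whose bands follow $F_j$ and $F_k$. Up to transposition, its Seifert matrix is
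\[
V=\begin{pmatrix}W_{jj}&W_{jk}\\W_{jk}+\eta&W_{kk}\end{pmatrix}.
\]
Its Conway polynomial is $1+(\det V)z^2$, so Casson's surgery formula gives $\lambda=-f\det V$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{formula}]
The degree $2$ part of Lemma \ref{universal} reads
\begin{equation}\label{shape}
z_2((M,K)^\Gamma)-z_2(M,K)=\mu(\Gamma)+\la\Omega_2\ra .
\end{equation}
It remains to show that $D=\Omega_2-\frac12Y\sqcup Y+\frac\eta2(H_1+H_2+H_3)$ is zero.

By antisymmetry, the uncolored strutless diagrams of degree $2$ on three labels are spanned by the fourteen in the table below. We list their contractions with a symmetric integer matrix $W$. To compute them, note that uncolored dumbbells vanish, and that a theta graph with the same cyclic order at both vertices is $-\theta$.
\[
\begin{array}{l|c|l}
\text{diagram}&\text{number}&\text{contraction}/\theta\\ \hline
\theta&1&1\\
\text{wheel with two legs }a,b&6&W_{ab}\\
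H(ij|ij)&3&-W_{ii}W_{jj}+W_{ij}^2\\
H_i&3&-W_{ii}W_{jk}+W_{ij}W_{ik}\\
Y\sqcup Y&1&-\det W
\end{array}
\]
Write $\la D\ra=g(W)\theta$. By \eqref{shape}, (Z2), Lemma \ref{test} and the table, $g(W)=0$ whenever, for some $i$, we have $W_{ij}=W_{ik}=0$ and $W_{ii}=\pm1$. The other three entries can be arbitrary integers, and $g$ is affine in $W_{ii}$. So $g$ vanishes identically on each subspace $W_{ij}=W_{ik}=0$.

It follows that $g$ contains none of the fourteen monomials $1$, $W_{ab}$, $W_{ii}W_{jj}$, $W_{ii}W_{jk}$, $W_{11}W_{22}W_{33}$. Each of them occurs in the contraction of its own diagram and of no other. Hence $D=0$.
\end{proof}

\section{Integrality}

From now on $M$ is an integer homology sphere.

\subsection{Half-integrality of $\mu$}

The following statement is March\'e's. We prove it by changing one crossing at a time.

\begin{lem}\label{half}
We have $\mu(\Gamma)\in\frac12\I$.
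\end{lem}
\begin{proof}
Drag a point of each component of $L$ to the box and open it there. This turns $L\cup\gamma$ into a tangle $T$ of null-homotopic arcs, each with its ends bracketed together. Write $\sigma Z(T)=(\text{struts})\sqcup(1+T_1+\cdots)$. It suffices to show that $2T_1$ is an integer combination of diagrams colored by monomials. Indeed, the factors $\nu$ do not affect $T_1$, and $\det B=\pm\Delta$. So the entries of $W$ and the colors of $2X'_1$ will then lie in $\frac1\Delta\Z[t^{\pm1}]$.

Isotopies and crossing changes turn $T$ into a trivial tangle with twists, for which $T_1=0$. We therefore study one crossing change. Lift the projection of $T$ to the infinite cyclic cover of the annulus, starting all arcs in the same copy of the box. A crossing $c$ of sign $\epsilon_c$ contributes the exponential of $\epsilon_c/2$ times a chord. The color of this chord is the power of $t$ recording which lifts cross.

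The tangle passes twice through each crossing. For two passages $u,u'$ on the same arc, take a copy of each of their chords and bracket the ends at $u$ and $u'$. This gives a tripod $[u,u']=-[u',u]$. The first Campbell--Hausdorff term yields
\[
T_1=C+\frac14\sum_c\epsilon_c\tau_c+\frac18\sum_{u<u'}\epsilon_u\epsilon_{u'}[u,u'] .
\]
Here $C$ comes from the other local factors and does not depend on the signs. The term $\tau_c$ is the tadpole made from the chord at $c$ if $c$ is a self-crossing, and is zero otherwise.

Changing $\epsilon_c$ adds $\pm\frac12\tau_c+\frac14\sum_{u\in c}\sum_{u'\notin c}\pm[u,u']$. Modulo half-integers we may drop the signs. We may also allow $u'\in c$, because the extra terms cancel by antisymmetry. For fixed $u$, the tripod $[u,u']$ depends only on which lifted arc is met at $u'$. Each lifted arc is met an even number of times: two distinct lifts cross evenly in the strip, and a self-crossing is passed twice. So the change is half-integral.
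\end{proof}

\subsection{Half-integrality of $z_2$}

We begin with a zero-framed knot $K$ in $S^3$. Let $N$ be $2$ or $3$. Consider $\mathfrak{sl}_N$ with the form $\mathrm{tr}(ab)$, simple roots $\alpha_i$ and half-sum of positive roots $\rho$. Put $v=e^{h/2}$. Let $J_\Lambda$ be the quantum invariant of $K$ colored by the simple module $V_\Lambda$, divided by that of the unknot. The quantum group has the usual generators $\qE_i,\qF_i,\qK_i^{\pm1}$ and divided powers $\qF_i^{(n)}$. We quote four general facts.
\begin{itemize}
\item[(Q1)] Apply the weight system of $\mathfrak{sl}_N$ to $Z(K)$, with a factor $h^n$ in Vassiliev degree $n$. The result acts on $V_\Lambda$ by the unnormalized quantum invariant divided by $\dim V_\Lambda$ \cite{LM,Oh}.
\item[(Q2)] The symmetrization of an invariant polynomial $f$ acts on $V_\Lambda$ by $(\mathcal Df)(\Lambda+\rho)$. Here $\mathcal D$ is a fixed operator with constant coefficients, of the form $1+(\text{order}\geq2)$ \cite{Du}.
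\item[(Q3)] Put $e_i=(v-v^{-1})\qE_i$ and, for $N=3$, $e_3=(v-v^{-1})(\qE_1\qE_2-v^{-1}\qE_2\qE_1)$. The universal matrix $R^{\pm1}$ is the product of two factors. One acts on weights $(\beta,\beta')$ by $v^{\pm(\beta,\beta')}$. The other is a sum of terms $e^{\mathbf n}\otimes f_{\mathbf n}$ of weight zero. Here $e^{\mathbf n}$ runs over ordered monomials in the $e_a$, and $f_{\mathbf n}$ lies in the $\Z[v^{\pm1}]$-algebra generated by the $\qF_i^{(n)}$ \cite[\S8.3, \S9.3]{CP}.
\item[(Q4)] $J_\Lambda\in\Z[v^{\pm2}]$ \cite{Le}.
\end{itemize}

Put $\Phi=\Theta/\Delta(t_1)\Delta(t_2)\Delta(t_3)$. For $y$ in the Cartan subalgebra, let $t_i=e^{\alpha_i(y)}$. The next computation follows Rozansky \cite{R2}.

\begin{lem}\label{weights}
There is a power series $\mathcal F(h,y)=\mathcal F_0(y)(1+h\,w_N(y))+O(h^2)$, with $\mathcal F_0(0)=1$, such that $J_\Lambda=\mathcal F(h,h(\Lambda+\rho))$. Moreover
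\[
w_2=\Phi(t_1,t_1^{-1},1),\qquad w_3=\Phi(t_1,t_2,t_3)+\sum_{a=1}^3\Phi(t_a,t_a^{-1},1).
\]
\end{lem}
\begin{proof}
A connected diagram with $\ell$ loops and $n$ legs has Vassiliev degree $n+\ell-1$. Its weight is therefore $h^{\ell-1}$ times a polynomial in $y=h(\Lambda+\rho)$. In the variable $y$, the operator $\mathcal D$ is $1+O(h^2)$. The unknot has $z_2=0$. So (Q1), (Q2) and (Z3) give the expansion, with $w_N$ the weight of $z_2$ when $t$ acts as $e^{\mathrm{ad}\,y}$.

We may compute this weight in $\mathfrak{gl}_N$. A vertex is the tensor $\mathrm{tr}(abc)-\mathrm{tr}(acb)$, and $t$ multiplies the matrix unit of index $(a,b)$ by $t_{ab}=e^{y_a-y_b}$. Hence $\theta(f_1,f_2,f_3)$ has weight
\[
\sum_{a,b,c}\big(f_1(t_{ab})f_2(t_{bc})f_3(t_{ca})+f_1(t_{ba})f_2(t_{cb})f_3(t_{ac})\big)-2Nf_1(1)f_2(1)f_3(1).
\]
The terms with $a=b=c$ cancel the last one. Each set $\{a,b,c\}$ with two or three elements contributes twelve terms, which form the sum over $G$ in the definition of $\Theta$. This gives the two formulas.
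\end{proof}

\begin{lem}\label{series}
There is a series $\mathcal J\in\Z[[v-1,s_1-1,\dots,s_{N-1}-1]]$ which specializes to $J_\Lambda$ at $s_i=v^{(\Lambda+\rho,\alpha_i)}$ for every dominant $\Lambda$. All coefficients of $\partial\mathcal J/\partial v$ are even.
\end{lem}
\begin{proof}
Let $\mathcal O=\Z[v^{\pm1},s_i^{\pm1}]$, and let $\m$ be the ideal generated by $v-1$ and the $s_i-1$. Take the Verma module with highest weight vector $b$ and $\qK_ib=v^{-1}s_ib$. Let $\mathcal V$ be the $\mathcal O$-span of the words in the $\qF_i^{(n)}$ applied to $b$. The defining relations give
\begin{gather*}
[e_i,\qF_j^{(n)}]=\delta_{ij}\,\qF_i^{(n-1)}(v^{1-n}\qK_i-v^{n-1}\qK_i^{-1})\qquad(i,j\leq N-1),\\
[e_3,\qF_1^{(n)}]=-v^{n-1}\qF_1^{(n-1)}e_2\qK_1^{-1},\qquad
[e_3,\qF_2^{(n)}]=v^{-n}\qF_2^{(n-1)}e_1\qK_2 .
\end{gather*}
Each $\qK_i$ acts on weight vectors by a monomial, and every monomial is $1$ modulo $\m$. Induction on the length of the word shows that $e_a\mathcal V\subset\m\mathcal V$ for every $a$.

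Present $K$ as the closure of a braid of writhe zero, and leave one strand open. Multiply along the knot the tensor factors of $R^{\pm1}$ at the crossings and the pivotal elements $\qK_{2\rho}^{\pm1}$ on the closing arcs. The product acts on the highest weight vector by $J_\Lambda$ \cite{Oh}.

Choose one term $e^{\mathbf n}\otimes f_{\mathbf n}$ at each crossing. The vector carried along the knot then has, at each point, a weight $\Lambda-\beta$ with $\beta$ in the root lattice and independent of $\Lambda$. A crossing contributes a factor $v^{\pm(\Lambda-\beta,\Lambda-\beta')}$. The powers $v^{\pm(\Lambda,\Lambda)}$ cancel, because the writhe is zero. The rest of these factors and the pivotal elements give a monomial of $\mathcal O$. There remains a word of weight zero in the $e_a$ and the $f_{\mathbf n}$. If it has $r$ letters $e_a$, it sends $b$ into $\m^rb$. Each $r$ arises from finitely many choices, so the sum converges $\m$-adically. This defines $\mathcal J$.

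Let $\mathcal G(u,u_1,u_2)$ be $\partial\mathcal J/\partial v$ modulo $2$, where $u=v-1$ and $u_i=s_i-1$; omit $u_2$ if $N=2$. Choose $\Lambda$ with $(\Lambda+\rho,\alpha_i)=2^{k_i}$ and $k_i\geq1$. By (Q4), $dJ_\Lambda/dv$ is even. The chain rule then gives $\mathcal G(u,u^{2^{k_1}},u^{2^{k_2}})=0$ in $\mathbb F_2[[u]]$. Suppose $\mathcal G\neq0$, and take its monomial $u^lu_1^mu_2^n$ with $(n,m,l)$ lexicographically least. For $k_2\gg k_1\gg1$, it is the only monomial of lowest order after the substitution. This is a contradiction.
\end{proof}

\begin{prop}\label{sphere}
The 2-loop polynomial of a knot in $S^3$ has integer coefficients.
\end{prop}
\begin{proof}
The series $\mathcal F(h,y)$ and $\mathcal J(e^{h/2},e^{\alpha_i(y)/2})$ agree at $y=h(\Lambda+\rho)$ for all dominant $\Lambda$. Each homogeneous part of their difference thus vanishes at all points $(1,\Lambda+\rho)$, so the two series are equal. Consequently, with $t_i=s_i^2$,
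\[
w_N=\frac{1}{2\mathcal J}\frac{\partial\mathcal J}{\partial v}\Big|_{v=1}.
\]
As $\mathcal J$ has constant term $1$, Lemma \ref{series} shows that $w_N$ has integer Taylor coefficients at $s_i=1$. By Lemma \ref{weights}, so does $\Phi=w_3-\sum_aw_2(t_a)$, and hence so does $\Theta$. A Laurent polynomial with integer Taylor coefficients at $1$ has integer coefficients, as one sees after multiplying it by a monomial to make it a polynomial.
\end{proof}

\begin{prop}\label{integrality}
For every knot $K$ in an integer homology sphere $M$, we have $z_2(M,K)\in\frac12\I$.
\end{prop}
\begin{proof}
By Matveev's theorem \cite{Mt}, a sequence of Y-clasper surgeries turns $M$ into $S^3$. Before each surgery, move the clasper off $K$ and pass its leaves through $K$ until they have linking number zero with it. This does not alter the surgered manifold. The surgery then preserves $\Delta$, since it changes $\det B$ only by a sign. By Proposition \ref{formula} and Lemma \ref{half}, it changes $z_2$ by an element of $\frac12\I$. For the final knot in $S^3$, apply Proposition \ref{sphere} and Lemma \ref{criterion}.
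\end{proof}

\section{Remarks and applications}

\begin{rem}\label{counter}\rm
The last term of Proposition \ref{formula} cannot be omitted. In Lemma \ref{test}, give $F_1$ the framing $1$, and let $F_2\cup F_3$ be a zero-framed Hopf link with linking number $l=\pm1$. Then $\mu(\Gamma)=0$ and $\frac12\la Y\sqcup Y\ra=\frac12\theta$. Whatever the sign conventions, the formula printed in \cite{Ma} therefore predicts a Casson invariant equal to $\pm1$. The actual value is $l(l+\eta)$, which is $0$ or $2$. Meilhan's formula \cite[Theorem 2.2]{Me} confirms this: it contains the term $l_{23}(l_{23}+1)f_1$.

The missing term vanishes when $W$ is diagonal. For integer homology spheres it always lies in $\frac12\I$, so its omission has no effect on the integrality statements of \cite{Ma}.
\end{rem}

\begin{rem}\rm
Proposition \ref{integrality} gives $z_2\in\frac1{12}\I$. It also shows that the 2-loop parts of $S$-equivalent pairs differ by an element of $\frac12\I$, since such pairs have the same $\Delta$. These are the two integrality results of \cite{Ma}. The denominator $2$ is optimal, by (Z2) applied to the Poincar\'e sphere. For knots in $S^3$, Proposition \ref{sphere} says in addition that $c_m$ is an integer whenever $m$ has trivial stabilizer, as Rozansky's original conjecture requires.
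\end{rem}

\end{document}
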